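\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[a4paper,top=3.5cm,bottom=3cm,right=2.5cm,left=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title{A short proof of the List-5-coloring dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{$rP_3$-free} if none of its induced subgraphs is a disjoint union of $r$ three-vertex paths. Hajebi, Li and Spirkl proved that for every fixed $r$, the \textsc{List-$5$-Coloring Problem} is solvable in polynomial time on $rP_3$-free graphs, which settled its complexity on $H$-free graphs for every $H$. We give a short proof of their theorem, valid for any fixed number $k$ of colors. A single induction shows that in a $k$-colorable $rP_3$-free graph, every maximal induced disjoint union of cliques is obtained by deleting the neighborhood of a set of at most $2k^2(r-1)$ vertices. It therefore suffices to guess one such set for each color and, following Chudnovsky, Hajebi and Spirkl, to solve a bipartite matching problem.
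\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, with no loops or parallel edges. We write $\mathbb{N}=\{1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. Let $G$ be a graph and let $X\subseteq V(G)$. Then $G|X$ is the subgraph induced on $X$, and $N_G(X)$ is the set of vertices \emph{outside} $X$ with a neighbor in $X$. The set $X$ is a \emph{clique} if $G|X$ is complete, and is \emph{stable} if $G|X$ has no edges. Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them. We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and that $G$ is \emph{$H$-free} otherwise. As usual, $P_t$ is the $t$-vertex path, $+$ stands for disjoint union, and $rH$ consists of $r$ disjoint copies of $H$.

Fix $k\in\mathbb{N}$. An instance of the \textsc{List-$k$-Coloring Problem} is a pair $(G,L)$, where $G$ is a graph and $L(v)\subseteq[k]$ for each $v\in V(G)$. The question is whether $G$ has an \emph{$L$-coloring}, that is, a choice of colors $\phi(v)\in L(v)$ in which adjacent vertices receive different colors. If the answer is yes when all lists equal $[k]$, then $G$ is \emph{$k$-colorable}. On $H$-free graphs with $k\geq5$, the next two theorems decide the complexity of the problem for most choices of $H$.

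\begin{theorem}[Couturier, Golovach, Kratsch and Paulusma \cite{CGKP}]\label{thm:easy}
For all fixed $k,r\in\mathbb{N}$, the \textsc{List-$k$-Coloring Problem} has a polynomial-time algorithm on $(P_5+rP_1)$-free graphs.
\end{theorem}

\begin{theorem}\label{thm:hard}
On $H$-free graphs, the \textsc{List-$k$-Coloring Problem} is \textsf{NP}-complete in each of these cases:
\begin{itemize}
\item $k\geq3$ and $H$ has a cycle \textup{(Kami\'nski and Lozin \cite{KL})};
\item $k\geq3$ and $H$ contains $K_{1,3}$ \textup{(Holyer \cite{Holyer})};
\item $k\geq4$ and $H$ contains $P_6$ \textup{(Golovach, Paulusma and Song \cite{GPS})};
\item $k\geq5$ and $H$ contains $P_4+P_2$ \textup{(Couturier, Golovach, Kratsch and Paulusma \cite{CGKP})}.
\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof of the remaining case. For $k=5$ it is the main theorem of Hajebi, Li and Spirkl \cite{HLS}, and it was extended to all $k$ by Chudnovsky, Hajebi and Spirkl \cite{CHS}.

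\begin{theorem}\label{thm:main}
For all fixed $k,r\in\mathbb{N}$, the \textsc{List-$k$-Coloring Problem} has a polynomial-time algorithm on $rP_3$-free graphs.
\end{theorem}

We recall from \cite{HLS,CHS} how the dichotomy follows. This is our only use of Theorems \ref{thm:easy} and~\ref{thm:hard}.

\begin{theorem}\label{thm:dichotomy}
Fix $k\geq5$ and a graph $H$. If $rP_3$ or $P_5+rP_1$ contains $H$ for some $r\in\mathbb{N}$, then the \textsc{List-$k$-Coloring Problem} has a polynomial-time algorithm on $H$-free graphs. Otherwise it is \textsf{NP}-complete on $H$-free graphs.
\end{theorem}

\begin{proof}[Proof, given Theorem \ref{thm:main}]
Theorems \ref{thm:easy} and \ref{thm:main} give the first assertion. For the second, the first two bullets of Theorem \ref{thm:hard} let us assume that all components of $H$ are paths. One of them has at least four vertices, since no $rP_3$ contains $H$. Either this path has at least six vertices or another component has an edge, since no $P_5+rP_1$ contains $H$. So one of the last two bullets applies.
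\end{proof}

We know of three earlier proofs for $k=5$. The original one \cite{HLS} reduces to ``frugal'' colorings using a hypergraph theorem of Ding, Seymour and Winkler \cite{DSW}, then eliminates certain induced $P_3$'s one list pattern at a time, and finally reaches \textsc{2SAT} through a long case analysis. In \cite{CHS}, the first two stages are kept and the third is replaced by bipartite matching.

The simplest of the three is due to Galby, Lima, Munaro and Nikabadi \cite{GLMN}. Call a set $C\subseteq V(G)$ a \emph{cluster} if $G|C$ is $P_3$-free. Building on work of Lozin and Mosca \cite{LM} and Lozin \cite{Lozin}, they construct polynomially many clusters such that every stable set lies in one of them. They then try one cluster for each color and apply the matching argument of \cite{CHS}. The main work is the construction, a recursive procedure which inserts the vertices one at a time, updates a family of sets, and calls itself for every induced $P_3$ through the new vertex. Its analysis takes two double inductions and a bound on the cost of the recursion.

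We keep the plan of \cite{GLMN} but dispense with the construction. The clusters are needed only when the answer is yes, so we may assume in the analysis that $G$ is $k$-colorable. In that case, it turns out that every (inclusion-wise) maximal cluster is given by a formula.

\begin{theorem}\label{thm:cluster}
Let $k,r\in\mathbb{N}$, let $G$ be a $k$-colorable $rP_3$-free graph, and let $C$ be a maximal cluster in $G$. Then $C=V(G)\setminus N_G(S)$ for some $S\subseteq C$ with $|S|\leq2k^2(r-1)$.
\end{theorem}

The algorithm thus only has to try all small sets $S$. In particular, these graphs have polynomially many maximal clusters, just as $rP_2$-free graphs have polynomially many maximal stable sets \cite{BY}. The simplification has a price: the method of \cite{GLMN} also finds a maximum-weight list-colorable induced subgraph, which we do not, and the exponent in its running time is $\mathcal{O}(kr)$, where ours is $\mathcal{O}(k^3r)$. For five colors both exponents are linear in $r$, while the one in \cite{HLS} is exponential in $r$.

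Section \ref{sec:clusters} contains the proof of Theorem \ref{thm:cluster}, Section \ref{sec:matching} the matching argument, and Section \ref{sec:main} the algorithm. The only outside result used to prove Theorem \ref{thm:main} is that maximum matchings in bipartite graphs can be found in polynomial time.

\section{Maximal clusters}\label{sec:clusters}

A set $C$ is a cluster exactly when every component of $G|C$ is complete. We call the vertex sets of these components the \emph{parts} of $C$; they are pairwise anticomplete cliques. Stable sets are clusters, and so are subsets of clusters. Also, since $P_3$ is connected, \emph{the union of two anticomplete clusters is a cluster}.

The following lemma is the only place where excluding $rP_3$ matters. Its special case in which $C$ is stable is deduced in \cite[Section 2]{HLS} from \cite{DSW}, with a bound exponential in $r$. As in the recursion of \cite{LM,GLMN}, we lower $r$ by passing to vertices anticomplete to an induced $P_3$.

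\begin{lemma}\label{lem:dominate}
Let $r\in\mathbb{N}$ and let $G$ be an $rP_3$-free graph. Let $C$ be a cluster and $B$ a stable set in $G$ such that for every $v\in B$, the set $C\cup\{v\}$ is not a cluster. Then $B\subseteq N_G(S)$ for some union $S$ of at most $2r-2$ parts of $C$.
\end{lemma}

\begin{proof}
We use induction on $|C|$, for all $r$, $G$ and $B$ at once. Note that $B\cap C=\emptyset$. If $B=\emptyset$, take $S=\emptyset$. So assume that $B\neq\emptyset$, which forces $C\neq\emptyset$ and $r\geq2$.

Suppose first that every vertex of $B$ has neighbors in at least three parts of $C$. Remove any one part from $C$. Every vertex of $B$ still has neighbors in two of the remaining parts, and forms an induced $P_3$ with them. So the result follows by induction.

Otherwise, some $v\in B$ has neighbors in at most two parts of $C$. Let $T$ be the union of the parts in which $v$ has a neighbor, and put
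\[
C'=C\setminus T,\qquad B'=B\setminus N_G(T),\qquad G'=G|(B'\cup C').
\]

\sta{\label{st:free}The graph $G'$ is $(r-1)P_3$-free, and $|C'|<|C|$.}

The set $T\cup\{v\}$ is anticomplete to the cluster $C'$, and their union $C\cup\{v\}$ is not a cluster. Hence there is an induced $P_3$ in $T\cup\{v\}$. In particular $T\neq\emptyset$, so $|C'|<|C|$ and $v\notin B'$. Since $B$ is stable, $T\cup\{v\}$ is anticomplete to $B'$ as well. An induced $(r-1)P_3$ in $G'$ would therefore extend to an induced $rP_3$ in $G$, and \eqref{st:free} follows.

\sta{\label{st:blocked}For every $u\in B'$, the set $C'\cup\{u\}$ is not a cluster.}

Indeed, $C'\cup\{u\}$ is anticomplete to the cluster $T$, and their union $C\cup\{u\}$ is not a cluster. So \eqref{st:blocked} holds.

\medskip
By \eqref{st:free}, \eqref{st:blocked} and induction, $B'\subseteq N_{G'}(S')$ for some union $S'$ of at most $2r-4$ parts of $C'$. These are also parts of $C$, so $S=S'\cup T$ is as required.
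\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cluster}]
Partition $V(G)\setminus C$ into $k$ stable sets, some possibly empty. As $C$ is maximal, Lemma \ref{lem:dominate} applies to each of them. This gives a union $S$ of at most $2k(r-1)$ parts of $C$ with $V(G)\setminus C\subseteq N_G(S)$. Distinct parts are anticomplete, so no vertex of $C$ lies in $N_G(S)$, and hence $C=V(G)\setminus N_G(S)$. Each part is a clique in a $k$-colorable graph and so has at most $k$ vertices. Thus $|S|\leq2k^2(r-1)$.
\end{proof}

We remark that colorability is essential here. Attach a leaf to each vertex of a clique $K$. The resulting graph is $2P_3$-free, yet it has exponentially many maximal clusters: take any $X\subseteq K$ with $|X|\geq2$, together with the leaves attached to $K\setminus X$.

\section{Clusters and matchings}\label{sec:matching}

Once each color is confined to a cluster, list coloring becomes a matching problem. This observation and its proof are due to Chudnovsky, Hajebi and Spirkl \cite{CHS}; we include them in the form we need.

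\begin{theorem}[Hopcroft and Karp \cite{HK}]\label{thm:HK}
A maximum matching in a bipartite graph with $m$ vertices can be found in time $\mathcal{O}(m^{5/2})$.
\end{theorem}

\begin{lemma}\label{lem:matching}
Fix $k\in\mathbb{N}$. Given an $n$-vertex instance $(G,L)$ of the \textsc{List-$k$-Coloring Problem} and clusters $C_1,\ldots,C_k$ in $G$, one can decide in time $\mathcal{O}(n^{5/2})$ whether $G$ has an $L$-coloring $\phi$ with $\phi^{-1}(i)\subseteq C_i$ for all $i\in[k]$.
\end{lemma}

\begin{proof}
Form a bipartite graph $\Gamma$ with $V(G)$ on one side and, on the other, all pairs $(i,K)$ where $i\in[k]$ and $K$ is a part of $C_i$. Join $v$ to $(i,K)$ if $i\in L(v)$ and $v\in K$. Choosing a color $\phi(v)\in L(v)$ with $v\in C_{\phi(v)}$ is the same as choosing an edge of $\Gamma$ at $v$. Two distinct vertices of $C_i$ are adjacent in $G$ exactly when they lie in the same part. So $\phi$ is an $L$-coloring exactly when the chosen edges form a matching. It remains to test whether $\Gamma$ has a matching of size $n$, which we do by Theorem~\ref{thm:HK}, noting that $|V(\Gamma)|\leq(k+1)n$.
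\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Here is Theorem \ref{thm:main} again, now with an explicit running time.

\begin{theorem}
For all fixed $k,r\in\mathbb{N}$, the \textsc{List-$k$-Coloring Problem} on $n$-vertex $rP_3$-free graphs can be solved in time $\mathcal{O}(n^{2k^3(r-1)+3})$.
\end{theorem}

\begin{proof}
Let $s=2k^2(r-1)$. On input $(G,L)$, go through all $k$-tuples $(S_1,\ldots,S_k)$ of subsets of $V(G)$, each of size at most $s$, and put $C_i=V(G)\setminus N_G(S_i)$ for $i\in[k]$. Whenever $C_1,\ldots,C_k$ are all clusters, run the test of Lemma \ref{lem:matching}. Answer yes if some test succeeds, and no otherwise. There are at most $(n+1)^{ks}$ tuples, and each takes time $\mathcal{O}(n^3)$.

If the answer is yes, then $G$ has an $L$-coloring. Conversely, suppose that $G$ has an $L$-coloring $\phi$; in particular, $G$ is $k$-colorable. For each $i\in[k]$, extend the stable set $\phi^{-1}(i)$ to a maximal cluster $C_i$. By Theorem \ref{thm:cluster}, we have $C_i=V(G)\setminus N_G(S_i)$ for some $S_i$ with $|S_i|\leq s$. The test succeeds for this tuple $(S_1,\ldots,S_k)$, so the answer is yes.
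\end{proof}

\begin{thebibliography}{99}

\bibitem{BY}
E.~Balas and C.~S. Yu.
On graphs with polynomially solvable maximum-weight clique problem.
\emph{Networks}, 19:247--253, 1989.

\bibitem{CHS}
M.~Chudnovsky, S.~Hajebi, and S.~Spirkl.
List-$k$-coloring $H$-free graphs for all $k>4$.
\emph{Combinatorica}, 44, 2024. arXiv:2311.05713.

\bibitem{CGKP}
J.-F. Couturier, P.~A. Golovach, D.~Kratsch, and D.~Paulusma.
List coloring in the absence of a linear forest.
\emph{Algorithmica}, 71:21--35, 2015.

\bibitem{DSW}
G.~Ding, P.~Seymour, and P.~Winkler.
Bounding the vertex cover number of a hypergraph.
\emph{Combinatorica}, 14:23--34, 1994.

\bibitem{GLMN}
E.~Galby, P.~T. Lima, A.~Munaro, and A.~Nikabadi.
Maximum list $r$-colorable induced subgraphs in $kP_3$-free graphs.
In \emph{ESA 2025}, volume 351 of \emph{LIPIcs}, article 40, 2025. arXiv:2505.00412.

\bibitem{GPS}
P.~A. Golovach, D.~Paulusma, and J.~Song.
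Closing complexity gaps for coloring problems on $H$-free graphs.
\emph{Information and Computation}, 237:204--214, 2014.

\bibitem{HLS}
S.~Hajebi, Y.~Li, and S.~Spirkl.
Complexity dichotomy for List-5-Coloring with a forbidden induced subgraph.
\emph{SIAM Journal on Discrete Mathematics}, 36, 2022. arXiv:2105.01787.

\bibitem{Holyer}
I.~Holyer.
The NP-completeness of edge-coloring.
\emph{SIAM Journal on Computing}, 10:718--720, 1981.

\bibitem{HK}
J.~E. Hopcroft and R.~M. Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\emph{SIAM Journal on Computing}, 2:225--231, 1973.

\bibitem{KL}
M.~Kami\'nski and V.~Lozin.
Coloring edges and vertices of graphs without short or long cycles.
\emph{Contributions to Discrete Mathematics}, 2:61--66, 2007.

\bibitem{Lozin}
V.~Lozin.
From matchings to independent sets.
\emph{Discrete Applied Mathematics}, 231:4--14, 2017.

\bibitem{LM}
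V.~Lozin and R.~Mosca.
Maximum regular induced subgraphs in $2P_3$-free graphs.
\emph{Theoretical Computer Science}, 460:26--33, 2012.

\end{thebibliography}

\end{document}
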